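\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\No}{\mathcal{N}^{\circ}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the multidimensional\\ Darwin--Fowler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The occupation numbers of a thermodynamic ensemble count its systems at each energy level. For a spectrum in $\Z^n$, Passare, Pochekutov and Tsikh used amoebas to study the limit of these numbers when the average energy is interior to the convex hull of the spectrum. We derive this limit, for the average and the most probable occupation numbers together, from the multinomial theorem, Jensen's inequality and a weak form of Stirling's formula. The proof uses no integrals and no limit theorems of probability. It also shows that one clause of the original theorem, the solvability of the equations for the temperature, fails for some infinite spectra, and it determines exactly when that clause holds. The thermodynamic limit exists in either case.
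\end{abstract}

\section{Introduction}

A thermodynamic ensemble consists of $N$ copies of a system that share a fixed total energy. Darwin and Fowler \cite{DF} found the average number of copies at each energy level, as $N\to\infty$, by the saddle point method. Their method was extended to vector-valued energies in \cite{PT,PPT}. The main result of Passare, Pochekutov and Tsikh \cite[Theorems~3 and~4]{PPT} gives the limit law and identifies the average energies for which it holds with the interior of the convex hull of the spectrum. Their proof uses amoebas of transcendental hypersurfaces, the logarithmic Gauss mapping, multidimensional residues and stationary phase.

In probability theory the same question is known as the equivalence of ensembles. The usual treatment first solves the equations for the temperature by convex duality (see \cite{BN}, and \cite{Ka} for finite spectra). It then applies a local limit theorem \cite{Kh,VC}, sometimes in combination with the relative entropy method of Csisz\'ar \cite{Cs}. The result closest to ours is that of Grosskinsky \cite{Gr}. He takes this route for positive weights on $\mathbb{N}^2$ with regular tails, and covers the case of unsolvable equations by an analysis of subexponential distributions. For scalar log-concave weights there is a recent proof by monotone coupling \cite{CF}.

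Our aim is a short proof, valid for every spectrum, that does without these tools. Two observations make this possible. First, the asymptotics of the total number of states is not needed. It is enough to bound from below, up to a factor $e^{o(N)}$, the contribution of a single collection of occupation numbers (Proposition~\ref{prop}). Second, the equations for the temperature need not be solved beforehand. The same bound produces a minimum point of $z^{-u}Z(z)$, where $Z$ is the partition function and $u$ is the average energy. One inequality at this point then gives the limit of the average values, the limit of the most probable values, and the uniqueness of the temperature (Theorem~\ref{main}). The point may lie inside the domain of convergence of $Z$ or on its boundary, and the argument is the same in both cases.

The individual devices are classical, and our contribution is their combination. Rounding a distribution and applying Stirling's formula is Boltzmann's counting. The passage through nested compact sets comes from the textbook proof of Cram\'er's theorem \cite[Sect.~2.2]{DZ}. Giving one level an extra weight is part of the Darwin--Fowler method \cite{Sch}, and the use of convexity to avoid differentiating an asymptotic formula is standard in statistical mechanics \cite{Gri}.

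Theorem~4 of \cite{PPT} also asserts that the equations for the temperature are solvable throughout the interior of the convex hull. For infinite spectra and $n\ge2$ this is false in general (Example~\ref{ex}). Theorem~\ref{steep} gives the exact condition, which is Barndorff-Nielsen's steepness condition \cite[Ch.~9]{BN}. All other assertions of Theorems~3 and~4 of \cite{PPT} are proved here with no additional hypothesis. The auxiliary Theorems~1 and~2 of that paper, on amoebas and Laurent coefficients, are neither used nor reproved.

\section{The ensemble and its partition function}

As in \cite{PPT}, the \emph{spectrum} is a finite or infinite set
\[
\mathfrak S=\{\eps_0=0,\ \eps_1,\ \eps_2,\dots\}\subset\Z^n
\]
that generates $\Z^n$ as a group and lies in an acute cone, for instance in $\mathbb{N}^n$. We use the last condition only in the following form, which also allows translated cones: for some linear form $\ell$ and some constant $C$,
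\begin{equation}\label{acute}
|\eps_k|\le \ell(\eps_k)+C\qquad\text{for all }k.
\end{equation}
We write $\No$ for the interior of the convex hull of $\mathfrak S$.

Given $N$ and a total energy $\E\in\Z^n$, a collection $a=(a_k)$ of nonnegative integers is \emph{admissible} if
\[
\sum_k a_k=N,\qquad \sum_k a_k\eps_k=\E .
\]
It is realized by $W(a)=N!/\prod_k a_k!$ states of the ensemble. By \eqref{acute} it satisfies
\begin{equation}\label{moment}
\sum_k a_k|\eps_k|\le \ell(\E)+CN,
\end{equation}
so there are only finitely many admissible collections.

\begin{definition}
An admissible collection $a^*$ is \emph{most probable} if it maximizes $W$. The \emph{average occupation numbers} are
\[
\overline a_k=\frac{\sum_a a_kW(a)}{\sum_a W(a)} .
\]
Here and below, sums over $a$ run over the admissible collections.
\end{definition}

On $\R^n_+=(0,\infty)^n$ we consider the \emph{partition function} $Z$ and, for $u\in\R^n$, the function $\Phi_u$:
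\[
Z(z)=\sum_k z^{\eps_k},\qquad \Phi_u(z)=z^{-u}Z(z)=\sum_k z^{\eps_k-u}.
\]
Both take values in $(0,\infty]$. Products, exponentials and logarithms of vectors are taken coordinatewise. The set $D=\{z\in\R^n_+: Z(z)<\infty\}$ is nonempty, because $\sum_k e^{-\ell(\eps_k)}<\infty$ by \eqref{acute}. The set $\log D$ is convex, because $Z(e^x)$ is convex in $x$.

For $z\in D$ put $p_k(z)=z^{\eps_k}/Z(z)$. The equations for the temperature are
\begin{equation}\label{system}
\sum_k p_k(z)\,\eps_k=u,\qquad z\in D,
\end{equation}
where the series is required to converge absolutely. In the interior of $D$ they read $z_jZ'_{z_j}/Z=u_j$, $j=1,\dots,n$, which is the system of \cite{PPT}, and they say that $z$ is a critical point of $\Phi_u$.

We let $N\to\infty$ along any sequence of energies $\E=\E_N\in\Z^n$ with $\E_N/N\to u$. This includes the case $\E=Nu$ of \cite{PPT}, where $N$ is restricted to the values for which $Nu\in\Z^n$.

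\section{The weight of the most probable collection}

Let $M_N=W(a^*)$ be the largest weight of an admissible collection.

\begin{proposition}\label{prop}
Let $u\in\No$ and $\E_N/N\to u$. Then admissible collections exist for all large $N$, the function $\Phi_u$ attains its minimum, and
\[
\min\Phi_u\le L:=\liminf_{N\to\infty}M_N^{1/N}.
\]
\end{proposition}

\begin{proof}
Take any $m$ so large that $\eps_0,\dots,\eps_m$ generate $\Z^n$ and their convex hull contains a ball of some radius $r>0$ about $u$. The partial sum $F_m(z)=\sum_{k\le m}z^{\eps_k-u}$ satisfies $F_m(e^x)\ge e^{r|x|}$. Hence its sublevel sets are compact, and it has a minimum point $y$. Since the gradient of $F_m$ vanishes at $y$, the positive numbers $q_k=y^{\eps_k-u}/F_m(y)$ satisfy
\begin{equation}\label{q}
\sum_{k\le m}q_k=1,\qquad \sum_{k\le m}q_k\eps_k=u .
\end{equation}

We round $Nq$ to an admissible collection. By expressing the basis vectors of $\Z^n$ through $\eps_1,\dots,\eps_m$, we obtain linear maps $c_k\colon\Z^n\to\Z$ such that $v=\sum_{k=1}^m c_k(v)\eps_k$ for all $v$. By \eqref{q}, the vector $v_N=\E_N-\sum_{k=1}^m\lfloor Nq_k\rfloor\eps_k$ is $o(N)$. Put
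\[
a_k=\lfloor Nq_k\rfloor+c_k(v_N)\quad(1\le k\le m),\qquad a_0=N-a_1-\dots-a_m,
\]
and $a_k=0$ for $k>m$. Then $\sum a_k=N$, $\sum a_k\eps_k=\E_N$, and $a_k/N\to q_k>0$ for $0\le k\le m$. So $a$ is admissible for large $N$. The estimate $\log j!=j\log j-j+o(j)$ and \eqref{q} give
\[
\frac1N\log W(a)\longrightarrow-\sum_{k\le m}q_k\log q_k=\log F_m(y).
\]
Thus $\min F_m\le L$, which proves the proposition for a finite spectrum.

For an infinite spectrum put $\lambda=\min\{L,\inf\Phi_u\}<\infty$. Since $F_m\le\Phi_u$, we have $\min F_m\le\lambda$. The sets $\{F_m\le\lambda\}$ are therefore nonempty and compact for large $m$, and they decrease with $m$. At a common point $z$ we have $\Phi_u(z)=\sup_m F_m(z)\le\lambda$.
\end{proof}

\section{The asymptotics of the occupation numbers}

\begin{theorem}\label{main}
For every $u\in\No$ the function $\Phi_u$ has exactly one minimum point $z(u)\in\R^n_+$. If $\E_N/N\to u$, then for every $k$ and every choice of most probable collections $a^*$,
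\begin{equation}\label{limit}
\overline a_k\sim a_k^*\sim N\,\frac{z^{\eps_k}}{Z(z)}\bigg|_{z=z(u)},\qquad N\to\infty .
\end{equation}
The system \eqref{system} has no solution other than $z(u)$, and $z(u)$ is a solution whenever it is interior to $D$.
\end{theorem}

\begin{proof}
Let $z$ be any minimum point of $\Phi_u$, and let $b$ stand for either $\overline a_k$ or $a_k^*$. For every real $t$,
\begin{equation}\label{key}
M_N\,e^{tb}\ \le\ \sum_a W(a)\,e^{ta_k}\ \le\ z^{-\E_N}\Bigl(e^tz^{\eps_k}+\sum_{j\ne k}z^{\eps_j}\Bigr)^N .
\end{equation}
For $b=a_k^*$ the left side is one term of the middle sum. For $b=\overline a_k$ the first inequality follows from Jensen's inequality and $\sum_aW(a)\ge M_N$. For the second inequality, expand the $N$th power by the multinomial theorem and keep only the admissible terms.

Taking $N$th roots in \eqref{key}, we get
\[
e^{tb/N}\le\frac{z^{-\E_N/N}Z(z)}{M_N^{1/N}}\,\bigl(1+(e^t-1)p_k(z)\bigr).
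\]
The numerator of the fraction tends to $\min\Phi_u$, so by Proposition~\ref{prop} the upper limit of the fraction is at most $1$. Since $\log(1+s)\le s$, it follows that
\[
\limsup_{N\to\infty}\frac{tb}{N}\le(e^t-1)\,p_k(z).
\]
Dividing by $t$ and letting $t\to0$, first from the right and then from the left, we obtain $b/N\to p_k(z)$.

The numbers $\overline a_k$ do not depend on $z$. Hence all minimum points give the same values $z^{\eps_k}=p_k(z)/p_0(z)$. As the $\eps_k$ span $\R^n$, the minimum point is unique, and \eqref{limit} is proved.

Finally, if $z$ solves \eqref{system}, then for all $x\in\R^n$
\[
\frac{\Phi_u(ze^x)}{\Phi_u(z)}=\sum_kp_k(z)\,e^{\langle x,\eps_k-u\rangle}\ge\sum_kp_k(z)\bigl(1+\langle x,\eps_k-u\rangle\bigr)=1,
\]
so $z=z(u)$. Conversely, a minimum point in the interior of $D$ is a critical point, and so it solves \eqref{system}.
\end{proof}

\begin{remark*}
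The domain $\No$ cannot be enlarged. If $u\notin\No$, there is a nonconstant affine function $h$ with $h(u)\le0\le h(\eps_k)$ for all $k$, and $h(\eps_j)>0$ for some $j$. Every admissible collection satisfies $a_jh(\eps_j)\le Nh(\E_N/N)$. Hence $a_j=o(N)$, and \eqref{limit} holds for no $z\in D$.

Moreover, $\sum_kp_k(z)h(\eps_k)>0\ge h(u)$ for all $z\in D$, so \eqref{system} has no solution. Thus the hypothesis of \cite[Theorem~3]{PPT}, that \eqref{system} is solvable, forces $u\in\No$, and that theorem is contained in Theorem~\ref{main}.
\end{remark*}

\section{The solvability of the equations for the temperature}

If $D$ is open, Theorem~\ref{main} shows that \eqref{system} has exactly one solution for each $u\in\No$, and so gives \cite[Theorem~4]{PPT} as stated. In general, solvability is decided by the steepness criterion of \cite[Ch.~9]{BN}, which in our setting follows quickly from Theorem~\ref{main}.

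\begin{theorem}\label{steep}
The system \eqref{system} is solvable for every $u\in\No$ if and only if $\sum_k|\eps_k|z^{\eps_k}$ diverges at every point $z\in D\cap\partial D$. In that case the solution is unique and lies in the interior of $D$.
\end{theorem}

\begin{proof}
Let $u\in\No$. Apply \eqref{moment} to $a^*$, divide by $N$, and pass to the limit in each partial sum by means of \eqref{limit}. This gives
\[
\sum_kp_k(z(u))\,|\eps_k|\le\ell(u)+C .
\]
Under the divergence condition, $z(u)$ is therefore interior to $D$, and by Theorem~\ref{main} it is the unique solution.

Now suppose that the series converges at some $z\in D\cap\partial D$, and put $v=\sum_kp_k(z)\eps_k$. Then $v\in\No$ by the Remark, and $z=z(v)$ by Theorem~\ref{main}. Let $\nu\ne0$ be an outward normal to the convex set $\log D$ at $\log z$, and take any $\delta>0$ such that $u=v+\delta\nu\in\No$. Both factors of
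\[
\Phi_u(w)=\Phi_v(w)\,e^{-\delta\langle\nu,\log w\rangle},\qquad w\in D,
\]
are smallest at $w=z$. So $z=z(u)$ is the only possible solution of \eqref{system} for this $u$. It is not a solution, because $v\ne u$.
\end{proof}

\begin{example}\label{ex}
The spectrum $\eps_k=(k,\,k(k-1)/2)$, $k\ge0$, lies in $\mathbb{N}^2$. It generates $\Z^2$, since it contains $(1,0)$ and $(2,1)$. Here
\[
D=\{z_2<1\}\cup\{z_2=1,\ z_1<1\}.
\]
At the boundary point $z=(1/2,1)$ we have $p_k(z)=2^{-k-1}$, $v=(1,1)$ and $\nu=(0,1)$. For $s>1$ the point $u=(1,s)$ belongs to $\No$, because it is interior to the triangle with vertices $\eps_0,\eps_1,\eps_k$ when $k>2s+1$. By the preceding proof, $z(u)=(1/2,1)$ and \eqref{system} has no solution. Theorem~\ref{main} nevertheless gives
\[
\overline a_k\sim a_k^*\sim 2^{-k-1}N\qquad\text{for every }s>1 .
\]
The excess $(s-1)N$ of the second component of the energy escapes to ever higher levels. This is a lattice version of the localization studied by Chatterjee \cite{Ch}; see also \cite{Gr,Nam}. The argument of \cite{PPT} misses this case because part of the boundary of the component $E_{\bar0,1}$ of the amoeba complement lies over the boundary of $\log D$, and not on the amoeba.
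\end{example}

We end with two classes of spectra for which $D$ is open, so that the statement of \cite{PPT} needs no change.

Suppose first that $\mathfrak S$ is a finite union of translates of finitely generated semigroups, as are the twin spectra of \cite{PPT}. Comparison with geometric series shows that $D$ is defined by the inequalities $z^{g}<1$, where $g$ runs over the nonzero generators.

Suppose next that the convex hull of $\mathfrak S$ is itself a closed polyhedron, as it is for every finite spectrum and whenever $n=1$. Then $D$ is defined by the same inequalities, with $g$ running over the directions of the unbounded edges. They are necessary because each such edge contains infinitely many points of $\mathfrak S$. They are sufficient because these directions generate the recession cone, so that $z^{\eps_k}$ decays exponentially in $|\eps_k|$.

\end{document}
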